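\documentclass[twocolumn,aps,pra]{revtex4-1}
\usepackage{amsmath,amssymb}
\usepackage{times}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newenvironment{proof}{\noindent\textbf{Proof:}}{\hfill$\blacksquare$\newline}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\pure}{\mathrm{pure}}
\newcommand{\inc}{\mathrm{inc}}
\newcommand{\row}{\mathrm{row}}

\begin{document}

\title{A note on the optimal inputs for the coherence power of N-dimensional unitary operators}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The coherence power of a quantum operation is the largest increase of coherence that it can produce. Garc\'ia-D\'iaz, Egloff and Plenio showed that the $l_1$-coherence power of a qubit unitary is attained on a pure incoherent state, that incoherent states do not suffice in higher dimension, and asked whether the optimization can still be restricted. We prove that pure states suffice for every unitary in every finite dimension $N$. This holds for the $l_1$-coherence, the robustness of coherence and the relative entropy of coherence. The first two measures give the same power, which we express as a maximum over $N$ phases. We then find the optimal lower bound on this power in terms of the gain on incoherent states. It shows that an incoherent input can be optimal only if the power is zero or at least $N-2$. Finally, we show that for non-unitary operations the optimal input may need rank $N-1$ for the $l_1$-coherence and rank $N$ for the relative entropy.
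\end{abstract}
\maketitle

\section{Introduction}

A resource theory starts from a restriction on the available operations and asks what the states outside their reach are worth. For quantum coherence the free states are those that are diagonal in a fixed basis \cite{Aberg,BCP}, and much is now known about the quantification and conversion of coherent states \cite{WY,Review}. Since coherence has to be produced by some physical process, one also wants to know how much of it a given operation can supply.

Mani and Karimipour \cite{MK} studied this question for incoherent inputs. Garc\'ia-D\'iaz, Egloff and Plenio \cite{GEP}, and independently Bu, Kumar, Zhang and Wu \cite{BKZW}, maximized the gain of coherence over all inputs. Both works prove that for a qubit unitary the $l_1$-coherence gain is largest on a basis state, and both give examples in higher dimension where it is not. Ref.~\cite{GEP} closes by asking whether a smaller set than the whole state space suffices for unitaries in higher dimension, and raises the corresponding problem for non-unitary evolutions.

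Later work has settled several related questions. Bu and Xiong \cite{BX} extended the qubit theorem to all qubit channels. For the logarithm of the robustness of coherence, incoherent inputs are always optimal \cite{Reuse}. For the relative entropy of coherence, ancillas do not increase the power \cite{TRS}. The optimum over pure inputs is the coherence generating capacity of a unitary under incoherent operations \cite{BGMW}, while the optimum over all inputs is its capacity under maximally incoherent operations \cite{Reuse,TRS}. Pure inputs are known to maximize the rate of change of this measure for qubit Hamiltonians, and in higher dimension when the Hamiltonian is optimized as well \cite{SNS}. To our knowledge, it has remained open whether a mixed input can outperform all pure inputs for a given unitary. Convexity does not decide the matter, because the gain is a difference of two convex functions.

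Here we show that it cannot. Section \ref{S2} fixes the definitions. In section \ref{S3} we prove that pure inputs are optimal for three measures of coherence, and derive a formula for the $l_1$-coherence power that contains the qubit theorem of \cite{GEP,BKZW} as a special case. In section \ref{S4} we replace the counterexamples of these works by a sharp inequality valid for all unitaries. Section \ref{S5} determines the rank that optimal inputs may need for general operations, and section \ref{S6} concludes.

\section{Basic Definitions}\label{S2}

We work in $\mathbb{C}^N$, $N\ge2$, with reference basis $e_1,\dots,e_N$. We write $\|x\|_1=\sum_i|x_i|$, $\|x\|_2$ for the Euclidean norm, $\|A\|_{l_1}=\sum_{ij}|A_{ij}|$ for matrices, and $a_+=\max(a,0)$. The map $\Delta$ deletes the off-diagonal entries of a matrix. Logarithms are to base 2.

{\it Measures of coherence of states --} The $l_1$-coherence and the relative entropy of coherence \cite{BCP} are
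\begin{equation}
C_{l_1}(\rho)=\|\rho\|_{l_1}-1,\quad C_r(\rho)=S(\Delta\rho)-S(\rho),
\end{equation}
where $S$ is the von Neumann entropy. For the robustness of coherence we use its dual form \cite{Napoli,Piani},
\begin{equation}\label{rob}
C_R(\rho)=\max\{\tr W\rho:\ W\ge0,\ W_{ii}=1\}-1 .
\end{equation}
All three measures are convex. On a pure state $xx^\dagger$, both $C_{l_1}$ and $C_R$ equal $\|x\|_1^2-1$. On mixed states they differ in general for $N\ge3$ \cite{Napoli,Piani}.

{\it Coherence properties of operations --} We follow the definition of \cite{GEP}.

\begin{definition}
For $X\in\{l_1,R,r\}$, the gain of a channel $\Phi$ on a state $\rho$ and the coherence power of $\Phi$ are
\begin{equation}
G_X(\rho)=C_X(\Phi(\rho))-C_X(\rho),\quad P_X(\Phi)=\max_\rho G_X(\rho).
\end{equation}
The maxima over pure states and over incoherent states are denoted by $P^{\pure}_X$ and $P^{\inc}_X$. For $\Phi(\rho)=U\rho U^\dagger$ we write $P_X(U)$.
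\end{definition}

By convexity $P_X^{\inc}$ is attained on a basis state, so $0\le P_X^{\inc}\le P_X^{\pure}\le P_X$. In particular \cite{BKZW},
\begin{equation}
P^{\inc}_{l_1}(U)=\max_j\|Ue_j\|_1^2-1 .
\end{equation}

{\it Gaussian averages --} Throughout, $g\in\mathbb{C}^N$ has independent standard complex Gaussian entries, with $\E|g_k|^2=1$. For a row vector $y$, the variable $yg$ has the distribution of $\|y\|_2\,g_1$. Using this fact to pass from scalar to vector-valued inequalities is a classical idea of Marcinkiewicz and Zygmund \cite{MZ}.

\section{Coherence power of an N-dimensional unitary operator}\label{S3}

We begin with the main result.

\begin{theorem}\label{T1}
For every $N$ and every unitary $U$ on $\mathbb{C}^N$,
\begin{align}
P_{l_1}(U)=P_R(U)&=\max_{\|x\|_2=1}\left[\|Ux\|_1^2-\|x\|_1^2\right],\label{main}\\
P_r(U)&=P_r^{\pure}(U).
\end{align}
Thus each of the three powers is attained on a pure state.
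\end{theorem}

\begin{proof}
The right-hand side of (\ref{main}) is $\lambda=P_{l_1}^{\pure}(U)=P_R^{\pure}(U)\ge0$. In each case we only have to bound the gain of an arbitrary state $\rho$ from above. Put $m(x)=\|x\|_1+\|Ux\|_1$. Factoring the difference of squares gives, for every $x\ne0$,
\begin{equation}\label{basic}
\|Ux\|_1-\|x\|_1\le\lambda\,\frac{\|x\|_2^2}{m(x)} .
\end{equation}

{\it $l_1$-coherence power --} The idea is to apply (\ref{basic}) to the columns of $\rho$ and of $\rho U^\dagger$, and not to the members of a decomposition of $\rho$. Let
\begin{equation}
J=\begin{pmatrix}\openone\\U\end{pmatrix},\qquad
R=J\rho J^\dagger=\begin{pmatrix}\rho&\rho U^\dagger\\U\rho&U\rho U^\dagger\end{pmatrix}.
\end{equation}
Then $J^\dagger J=2\openone$, $R\ge0$ and $\tr R=2$. Let $x_1,\dots,x_{2N}$ be the columns of $\rho J^\dagger=(\rho\ \ \rho U^\dagger)$. The $k$th column of $R$ is $Jx_k$, and hence
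\begin{equation}\label{cols}
m(x_k)=\sum_l|R_{lk}|=:d_k,\qquad 2\|x_k\|_2^2=(R^2)_{kk}.
\end{equation}
The matrices $U\rho$ and $\rho U^\dagger$ are adjoints of each other, so they have the same $l_1$ norm. Therefore
\begin{align}
\sum_k\big(\|Ux_k\|_1-\|x_k\|_1\big)
&=\|U\rho\|_{l_1}+\|U\rho U^\dagger\|_{l_1}\nonumber\\
&\quad-\|\rho\|_{l_1}-\|\rho U^\dagger\|_{l_1}\nonumber\\
&=G_{l_1}(\rho).
\end{align}
Indices with $d_k=0$ contribute nothing to this sum and label zero rows and columns of $R$. We delete them, and set $D=\mathrm{diag}(d_k)>0$. By (\ref{basic}) and (\ref{cols}),
\begin{equation}\label{trace}
G_{l_1}(\rho)\le\frac\lambda2\tr(D^{-1}R^2).
\end{equation}
The Hermitian matrix $D-R$ has diagonal entries $\sum_{l\ne k}|R_{lk}|$. It is diagonally dominant, so $R\le D$. This says that $\|D^{-1/2}R^{1/2}\|\le1$ in operator norm, or equivalently $R^{1/2}D^{-1}R^{1/2}\le\openone$. Hence
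\begin{equation*}
\tr(D^{-1}R^2)=\tr\big(R\,R^{1/2}D^{-1}R^{1/2}\big)\le\tr R=2,
\end{equation*}
and (\ref{trace}) gives $G_{l_1}(\rho)\le\lambda$.

{\it Robustness of coherence power --} Let $\mathcal V$ be the compact set of $N\times N$ matrices whose rows are unit vectors. The feasible matrices in (\ref{rob}) are exactly the $VV^\dagger$ with $V\in\mathcal V$. Let $\|Y\|_{\row}$ be the sum of the Euclidean norms of the rows of a matrix $Y$. With $\mu=\E|g_1|$ we have
\begin{equation}\label{rownorm}
\|Y\|_{\row}=\max_{V\in\mathcal V}\mathrm{Re}\tr V^\dagger Y=\mu^{-1}\,\E\|Yg\|_1 .
\end{equation}

Choose $V\in\mathcal V$ such that $VV^\dagger$ is optimal for $U\rho U^\dagger$, and put $A=U^\dagger V$. For the input state we choose $B\in\mathcal V$ to maximize
\begin{equation*}
q(B)=\tr\,(A+B)^\dagger\rho\,(A+B).
\end{equation*}
Set $K=A+B$ and $Y=\rho K$. For any $B'\in\mathcal V$, positivity of $\rho$ gives
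\begin{equation*}
0\ge q(B')-q(B)\ge2\,\mathrm{Re}\tr(B'-B)^\dagger Y .
\end{equation*}
So $\mathrm{Re}\tr B^\dagger Y=\|Y\|_{\row}$. Also $\mathrm{Re}\tr A^\dagger Y\le\|UY\|_{\row}$. Since $BB^\dagger$ is feasible in (\ref{rob}),
\begin{align}
G_R(\rho)&\le\tr A^\dagger\rho A-\tr B^\dagger\rho B\nonumber\\
&=\mathrm{Re}\tr(A-B)^\dagger Y\nonumber\\
&\le\|UY\|_{\row}-\|Y\|_{\row}.\label{GR}
\end{align}

Let $Q=K^\dagger\rho K\ge0$. Multiplying $V$ and $B$ on the right by the same unitary preserves all of the above, so we may assume $Q=\mathrm{diag}(q_k)$. The column $y_k=\rho Ke_k$ of $Y$ vanishes whenever $q_k=0$. If $Q=0$, then (\ref{GR}) gives $G_R(\rho)\le0$, so assume $Q\neq0$. The columns of $V^\dagger$ and $B^\dagger$ are unit vectors. Thus for every $x$,
\begin{equation*}
\|K^\dagger x\|_2\le\|V^\dagger Ux\|_2+\|B^\dagger x\|_2\le m(x).
\end{equation*}
In particular $m(Yg)\ge\|Qg\|_2$, which is positive almost surely. Combining (\ref{basic}), (\ref{rownorm}) and (\ref{GR}), we obtain
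\begin{align*}
G_R(\rho)&\le\frac\lambda\mu\,\E\frac{\|Yg\|_2^2}{\|Qg\|_2}
=\frac\lambda\mu\sum_{q_k>0}\|y_k\|_2^2\;\E\frac{|g_k|^2}{\|Qg\|_2}\\
&\le\lambda\sum_{q_k>0}\frac{\|y_k\|_2^2}{q_k}.
\end{align*}
The cross terms vanish because $\|Qg\|_2$ does not depend on the phases of the $g_k$, and the last step uses $\|Qg\|_2\ge q_k|g_k|$. Finally, the vectors $z_k=\rho^{1/2}Ke_k/\sqrt{q_k}$ are orthonormal, and $\|y_k\|_2^2/q_k=z_k^\dagger\rho z_k$. The last sum is therefore at most $\tr\rho=1$, and $G_R(\rho)\le\lambda$.

{\it Relative entropy of coherence power --} We use the ensemble of Jozsa, Robb and Wootters \cite{JRW}, about which all complete measurements yield the same information. In Gaussian form the calculation is as follows. Let $\eta(x)=-\sum_i|x_i|^2\log|x_i|^2$ and $x=\rho^{1/2}g$. Then $x_i$ is distributed as $\sqrt{\rho_{ii}}\,g_1$, so
\begin{equation*}
\E\,\eta(x)=S(\Delta\rho)-c,\qquad c=\E\,|g_1|^2\log|g_1|^2 .
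\end{equation*}
In the same way $\E\,\eta(Ux)=S(\Delta(U\rho U^\dagger))-c$. Since $U$ preserves the von Neumann entropy, $G_r(\rho)=\E[\eta(Ux)-\eta(x)]$. With $\hat x=x/\|x\|_2$ we have $\eta(Ux)-\eta(x)=\|x\|_2^2\,G_r(\hat x\hat x^\dagger)$. Hence
\begin{equation}
G_r(\rho)=\E\left[\|x\|_2^2\,G_r(\hat x\hat x^\dagger)\right]\le P_r^{\pure}(U),
\end{equation}
because $\E\|x\|_2^2=1$.
\end{proof}

The proof uses only $U^\dagger U=\openone$, so it applies to isometries after the matrix sizes are adjusted.

Theorem \ref{T1} has an operational consequence. The coherence generating capacity $C_{\rm gen}$ of a channel is the best asymptotic rate at which it produces maximally coherent qubits, when its uses are interleaved with free operations \cite{BGMW}. These may be the incoherent operations (IO) of \cite{BCP}, or the larger class (MIO) of all channels that preserve the set of incoherent states.

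\begin{corollary}
Every unitary satisfies
\begin{equation}
C^{\rm IO}_{\rm gen}(U)=C^{\rm MIO}_{\rm gen}(U)=P_r(U).
\end{equation}
\end{corollary}

\begin{proof}
The achievability part of Theorem 1 in \cite{BGMW} gives $P_r^{\pure}\le C^{\rm IO}_{\rm gen}$, and Refs.~\cite{Reuse,TRS} give $C^{\rm MIO}_{\rm gen}=P_r$. Clearly $C^{\rm IO}_{\rm gen}\le C^{\rm MIO}_{\rm gen}$. By theorem \ref{T1} the two ends of this chain agree.
\end{proof}

For the $l_1$-coherence we can go further and solve for the amplitudes of the input. They are given by the soft thresholding rule familiar from sparse estimation. Let $\mathbb T^N$ be the set of vectors whose entries all have modulus one.

\begin{theorem}\label{T2}
For every unitary $U$ on $\mathbb{C}^N$,
\begin{equation}\label{formula}
P_{l_1}(U)=\max_{s\in\mathbb T^N}\ \inf_{0\le t<1}\ \frac{\sum_k\big(|(U^\dagger s)_k|-t\big)_+^2}{1-t^2}.
\end{equation}
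If this value is positive, let $s$ be optimal and $v=U^\dagger s$. Then the infimum is attained at some $t\ge1/\max_k|v_k|$, and an optimal input is $x_k\propto e^{i\arg v_k}(|v_k|-t)_+$.
\end{theorem}

\begin{proof}
We have $\|Ux\|_1=\max_s|(U^\dagger s)^\dagger x|$. Theorem \ref{T1} thus gives $P_{l_1}(U)=\max_s\Gamma(U^\dagger s)$, where
\begin{equation*}
\Gamma(v)=\max_{\|x\|_2=1}\left[|v^\dagger x|^2-\|x\|_1^2\right].
\end{equation*}
Fix $v$ with $\|v\|_2^2=N$, and put $b_k=(|v_k|-t)_+$ and $h(t)=\|b\|_2^2/(1-t^2)$. We show that $\Gamma(v)=\inf_th(t)$. For a unit vector $x$, two applications of the Cauchy--Schwarz inequality give
\begin{equation*}
|v^\dagger x|\le t\|x\|_1+\|b\|_2\le\sqrt{\|x\|_1^2+h(t)} .
\end{equation*}
Hence $\Gamma(v)\le\inf_th(t)$.

If no $|v_k|$ exceeds 1, then all of them equal 1. In this case $h(t)=N(1-t)/(1+t)$ has infimum 0, and $x=e_1$ attains this value.

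Otherwise $h(t)\to\infty$ as $t\to1$. The function $h$ is continuously differentiable with $h'(0)<0$, so it has an interior minimum. There $h'(t)=0$, which reads $(1-t^2)\|b\|_1=t\|b\|_2^2$. For $x_k=e^{i\arg v_k}b_k/\|b\|_2$ it follows that
\begin{equation*}
\|x\|_1=\frac{t\|b\|_2}{1-t^2},\quad v^\dagger x=\|b\|_2+t\|x\|_1=\frac{\|b\|_2}{1-t^2}.
\end{equation*}
So $|v^\dagger x|^2-\|x\|_1^2=h(t)$, as required. These equations also give $t=\|x\|_1/|v^\dagger x|\ge1/\max_k|v_k|$.
\end{proof}

Since a global phase of $s$ is irrelevant, $N-1$ phases and one threshold replace the $N^2-1$ parameters of a density matrix. For unitaries acting on two levels the phases can be optimized too.

\begin{corollary}\label{C2}
Let $U=U_0\oplus\openone_{N-2}$, where $U_0$ is a $2\times2$ unitary, and let $\kappa=2|(U_0)_{11}(U_0)_{21}|=P^{\inc}_{l_1}(U)$. Then
\begin{equation}\label{twolevel}
P_{l_1}(U)=\frac\kappa2+\sqrt{\frac{\kappa^2}4+(N-2)\big(\sqrt{1+\kappa}-1\big)^2}.
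\end{equation}
\end{corollary}

\begin{proof}
If $\kappa=0$, then $U$ is a permutation up to phases and both sides vanish. Let $\kappa>0$. Both columns of $U_0$ have $l_1$ norm $a=\sqrt{1+\kappa}$. Up to order, the moduli of the entries of $U^\dagger s$ are therefore $(\xi,\sqrt{2-\xi^2},1,\dots,1)$ with $1\le\xi\le a$, and $\xi=a$ occurs. The function $z\mapsto(\sqrt z-t)_+^2$ is convex. So for every $t$ the numerator in (\ref{formula}) is largest at $\xi=a$.

The optimal threshold obeys $t\ge1/a\ge\sqrt{1-\kappa}=\sqrt{2-a^2}$. By theorem \ref{T2}, the optimal $x$ has some modulus $\alpha$ in the first entry, vanishes in the second, and spreads the weight $\beta^2=1-\alpha^2$ evenly over the rest. On such vectors, with phases matching those of $v$,
\begin{equation*}
|v^\dagger x|^2-\|x\|_1^2=\kappa\alpha^2+2(a-1)\sqrt{N-2}\,\alpha\beta .
\end{equation*}
The largest eigenvalue of this quadratic form is (\ref{twolevel}), and it has a nonnegative eigenvector.
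\end{proof}

For $N=2$ we recover the theorem of \cite{GEP,BKZW}. The qutrit rotation by $\pi/4$ of \cite{GEP}, for which a gain of $1.1471$ was found there, has $\kappa=1$. Its exact power is $(1+\sqrt{13-8\sqrt2})/2\approx1.1493$.

\section{Coherence power on incoherent states}\label{S4}

We now ask when the further restriction from pure states to basis states is possible, and how much it must lose otherwise. For $0\le p\le N-1$ define
\begin{equation}
F_N(p)=\sqrt{(N-1)(1+p)}-\sqrt{N-1-p}
\end{equation}
if $p\le N-2$, and $F_N(p)=p$ if $p\ge N-2$. This function is continuous and strictly increasing.

\begin{theorem}\label{T3}
Every unitary $U$ on $\mathbb{C}^N$ satisfies
\begin{equation}\label{lower}
P_{l_1}(U)\ge F_N\big(P_{l_1}^{\inc}(U)\big).
\end{equation}
For every $p\in[0,N-1]$ there is a unitary with $P^{\inc}_{l_1}=p$ for which equality holds. Moreover, $F_N(p)>p$ for $0<p<N-2$.
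\end{theorem}

\begin{proof}
Let $\varphi=\arccos(1/\sqrt N)$, and write $1+p=N\cos^2\chi$ with $\chi\in[0,\varphi]$. For $\omega\in[0,\varphi]$ put
\begin{align*}
f(\omega)&=N\left[\cos^2(\omega-\chi)-\cos^2(\varphi-\omega)\right]\\
&=N\sin(\varphi-\chi)\sin(\varphi+\chi-2\omega).
\end{align*}
Note that $f(0)=p$, and that $p\le N-2$ is equivalent to $\varphi+\chi\ge\pi/2$. In that case $f$ is maximal at $\omega=(\varphi+\chi)/2-\pi/4$, with value $N\sin(\varphi-\chi)=F_N(p)$. Otherwise $f$ is maximal at $\omega=0$. Hence $\max_\omega f(\omega)=F_N(p)$ in both cases. For $0<p<N-2$ we have $\chi<\varphi$ and $\sin(\varphi+\chi)<1$, so $F_N(p)>f(0)=p$.

{\it Lower bound --} Let $p=P_{l_1}^{\inc}(U)$ be attained on $e_j$, and choose $s\in\mathbb T^N$ with $s^\dagger Ue_j=\|Ue_j\|_1=\sqrt N\cos\chi$. As $\|U^\dagger s\|_2=\sqrt N$, there is a unit vector $y\perp e_j$ with
\begin{equation*}
U^\dagger s=\sqrt N\,(\cos\chi\;e_j+\sin\chi\;y).
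\end{equation*}
The input $x=\cos\omega\;e_j+\sin\omega\;y$ satisfies
\begin{align*}
\|Ux\|_1&\ge|s^\dagger Ux|=\sqrt N\cos(\omega-\chi),\\
\|x\|_1&\le\cos\omega+\sqrt{N-1}\sin\omega=\sqrt N\cos(\varphi-\omega).
\end{align*}
Its gain is at least $f(\omega)$, which proves (\ref{lower}).

{\it Sharpness --} Given $p$, let $\theta=\varphi-\chi$ and $w=(0,1,\dots,1)^T/\sqrt{N-1}$. Let $U_\theta$ rotate $e_1$ towards $w$ by the angle $\theta$, and fix the orthogonal complement of these two vectors. (A generator of this form also appears in \cite{SNS}, for the relative entropy.) Then $\|U_\theta e_1\|_1=\sqrt N\cos\chi$, so $P_{l_1}^{\inc}(U_\theta)\ge p$.

The angle $\arccos|x^\dagger y|$ is a metric on pure states. In this metric the distance from $x$ to the set $\mathbb T^N/\sqrt N$ is
\begin{equation*}
\gamma(x)=\arccos\big(\|x\|_1/\sqrt N\big)\in[0,\varphi].
\end{equation*}
Since $\mathrm{Re}\,x^\dagger U_\theta x\ge\cos\theta$, the rotation moves each state by at most $\theta$. With $\gamma=\gamma(x)$, the triangle inequality gives $\gamma(U_\theta x)\ge(\gamma-\theta)_+$. The gain of $x$ is thus at most
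\begin{equation*}
N\left[\cos^2\big((\gamma-\theta)_+\big)-\cos^2\gamma\right].
\end{equation*}
For $\gamma\ge\theta$ this equals $f(\varphi-\gamma)$. For $\gamma<\theta$ it is at most $N\sin^2\theta=f(\chi)$. By theorem \ref{T1} these bounds extend to mixed states, and so
\begin{equation*}
F_N(p)\le F_N\big(P_{l_1}^{\inc}(U_\theta)\big)\le P_{l_1}(U_\theta)\le F_N(p).
\end{equation*}
Equality holds throughout, and $P_{l_1}^{\inc}(U_\theta)=p$ because $F_N$ is strictly increasing.
\end{proof}

From theorem \ref{T3} we read off

\begin{corollary}\label{C3}
The values of $P_{l_1}(U)$ among the unitaries that have an optimal incoherent input form exactly the set $\{0\}\cup[N-2,N-1]$.
\end{corollary}

The excluded interval $(0,N-2)$ is empty precisely for qubits. In larger dimension, every unitary with $0<P^{\inc}_{l_1}<N-2$ is a counterexample of the kind found in \cite{GEP,BKZW}. For weak unitaries the loss is large, since $F_N(p)/p\to N/(2\sqrt{N-1})$ as $p\to0$. The condition $P_{l_1}^{\inc}\ge N-2$ does not by itself make an incoherent input optimal, as the qutrit rotation above shows.

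For the relative entropy the exceptional values are discrete.

\begin{proposition}
The values of $P_r(U)$ among the unitaries that have an optimal incoherent input are exactly $\log n$, $n=1,\dots,N$.
\end{proposition}

\begin{proof}
Let $e_j$ be optimal, $u=Ue_j$ and $H=\eta(u)=P_r(U)$. Suppose that the nonzero $|u_i|$ are not all equal. Define a unit vector $y$ by
\begin{equation*}
y_i=\nu^{-1}\big(-\log|u_i|^2-H\big)u_i
\end{equation*}
on the support of $u$ and $y_i=0$ elsewhere, where $\nu>0$ normalizes. Then $y\perp u$, so $x=\cos\epsilon\;e_j+\sin\epsilon\;U^\dagger y$ is a unit vector with $\eta(x)=O(\epsilon^2\log(1/\epsilon))$. The vector $Ux$ has the same support as $u$ for small $\epsilon$, and differentiation gives $\eta(Ux)=H+2\nu\epsilon+O(\epsilon^2)$. The gain exceeds $H$ for small $\epsilon>0$, a contradiction. So $u$ has $n$ nonzero entries of equal modulus, and $H=\log n$.

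Conversely, let $U$ be the Fourier transform on the first $n$ levels and the identity on the others. It changes only the conditional distribution within these $n$ levels, so its gain is at most $\log n$. The input $e_1$ attains this value.
\end{proof}

\section{Coherence power of a non-unitary operation}\label{S5}

Theorem \ref{T1} does not extend to general channels. The next result gives the exact rank that may be required. The output may have any finite dimension.

\begin{theorem}\label{T4}
Consider channels with an $N$-dimensional input.

(a) Every such channel has an optimal input for $P_{l_1}$ of rank at most $N-1$. For each $N\ge3$ there is a channel whose only optimal input has rank $N-1$.

(b) Let $\sigma$ be a state of rank $N$ such that $\sigma^{1/2}$ has no zero entry. There is a channel whose only optimal input for $P_r$ is $\sigma$.
\end{theorem}

\begin{proof}
Let $\Psi_M$ be a maximally coherent state on $\mathbb C^M$. For $0\le E\le\openone$ consider the channel
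\begin{equation*}
\Phi(\rho)=(\tr E\rho)\,\Psi_M\oplus(1-\tr E\rho)
\end{equation*}
with output space $\mathbb C^M\oplus\mathbb C$. Its output has $C_{l_1}=(M-1)\tr E\rho$ and $C_r=(\log M)\tr E\rho$. So for either measure and any $L\ge0$, taking $M$ large enough gives a channel whose output coherence is $\tr L\rho$.

(a) Let $\rho$ be an optimal input of rank $N$ for an arbitrary channel. The states $\rho+\tau(e_1e_1^\dagger-e_2e_2^\dagger)$ form a segment with singular endpoints. Along it the input coherence is constant and the output coherence is convex. Hence one endpoint is optimal.

For the example, fix $0<\epsilon<\pi/N$. Let $Ze_j=e_{j+1}$, with indices modulo $N$, and put $T=-(e^{i\epsilon}Z+e^{-i\epsilon}Z^\dagger)$. The eigenvalues of $T$ are $-2\cos(\epsilon+2\pi k/N)$, and $k=0$ belongs to the uniform unit vector $u$. Thus
\begin{equation*}
L=2\openone+T-(2-2\cos\epsilon)\,uu^\dagger
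\end{equation*}
satisfies $0\le L\le4\openone$, and $M=5$ suffices. The gain is
\begin{equation*}
2-\left[C_{l_1}(\rho)-\tr T\rho\right]-(2-2\cos\epsilon)\,u^\dagger\rho u\le2 .
\end{equation*}
The bracket is nonnegative because $T$ has zero diagonal and $|T_{ij}|\le1$. Equality holds exactly when $\rho u=0$ and the only off-diagonal entries of $\rho$ are $\rho_{j+1,j}=-r_je^{i\epsilon}$, with $r_j\ge0$, and their conjugates. For such a matrix $\rho u=0$ reads
\begin{equation*}
\rho_{jj}=r_{j-1}e^{i\epsilon}+r_je^{-i\epsilon}.
\end{equation*}
The imaginary part forces all $r_j$ to be equal. The only solution of unit trace is then
\begin{equation*}
\rho=\frac{2\cos\epsilon\,\openone+T}{2N\cos\epsilon}.
\end{equation*}
Its eigenvalues are proportional to $\cos\epsilon-\cos(\epsilon+2\pi k/N)$, which is positive for $k=1,\dots,N-1$. So it is a state of rank $N-1$.

(b) Take $L=\log\sigma-\log\Delta\sigma+c\openone$, with $c$ large enough that $L\ge0$. In terms of the quantum relative entropy, the gain is
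\begin{equation*}
c-S(\rho\|\sigma)+S(\Delta\rho\|\Delta\sigma)\le c
\end{equation*}
by data processing, and $\rho=\sigma$ attains $c$. By Petz's theorem \cite{Petz}, equality in data processing implies that the recovery map of $\sigma$ returns $\rho$. For the channel $\Delta$ this means
\begin{equation*}
\rho=\sigma^{1/2}\,\mathrm{diag}(r_i)\,\sigma^{1/2},\qquad r_i=\rho_{ii}/\sigma_{ii}.
\end{equation*}
The diagonal of this equation gives $\sum_j|(\sigma^{1/2})_{ij}|^2(r_i-r_j)=0$ for each $i$. Choosing $i$ with the largest $r_i$ shows that all $r_j$ are equal. Hence $\rho=\sigma$.
\end{proof}

The states in (b) are dense. For the relative entropy, therefore, no proper closed subset of the state space contains an optimal input for every channel.

\section{Conclusion}\label{S6}

We have answered the question of \cite{GEP} for unitary evolutions. The qubit theorem asserts that an optimal input is both pure and incoherent, and these two properties have different fates in higher dimension. Purity survives for all unitaries and for all three measures considered here. Incoherence survives only if the $l_1$-coherence power is zero or at least $N-2$, or, for the relative entropy, if the power is the logarithm of an integer. It also follows that the robustness and the $l_1$-coherence assign the same power to every unitary, and that maximally incoherent operations extract no more coherence from a unitary than incoherent operations do. For general channels the reduction to pure states fails.

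The maximization over phases in (\ref{formula}) is not a convex problem, and we do not claim an efficient algorithm for it. It would be interesting to find further classes of unitaries for which it can be solved, and to identify the channels beyond isometries for which pure inputs remain optimal.

\end{document}
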